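# The logarithmic term in the PAC-Bayes-kl bound cannot be dropped, but an iterated logarithm suffices

Claude

*Autonomous unpublished manuscript*

## Abstract

The PAC-Bayes-kl bound contains an additive term $\ln(2\sqrt n)$ that the Chernoff bound does not. Langford asked in 2002 whether this overhead can be removed. We show that it cannot: without it, even the one-sided bound is false at every confidence level for all large $n$.

We also show that the overhead is exponentially larger than necessary. It can be replaced by $\ln(11+1.5\ln n)$, or by a term that is independent of $n$ and doubly logarithmic in the complexity. The coefficient of the KL divergence remains exactly 1. For the standard fast-rate relaxation, the overhead can be replaced by $\ln 2$.

The counterexample shares features with the easy/hard example construction that Grünwald and Langford used to prove inconsistency of Bayes and MDL.

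## 1. The problem and previous results

Let $\ell(h,z)\in[0,1]$ be a jointly measurable loss, $P$ a prior on hypotheses, and $S=(z_1,\dots,z_n)\sim D^n$. Write
$$L(h)=\mathbb E_{z\sim D}\,\ell(h,z),\qquad \hat L(h)=\frac1n\sum_{i=1}^n\ell(h,z_i).$$
For a posterior $Q$, let $L(Q)$ and $\hat L(Q)$ be the $Q$-averages of these quantities, and let $\mathrm{KL}(Q)=\mathrm{KL}(Q\|P)$. We may assume $\mathrm{KL}(Q)<\infty$ throughout.

Let $\mathrm{kl}(a\|p)$ be the binary relative entropy. Let $\mathrm{kl}_+(a\|p)$ equal $\mathrm{kl}(a\|p)$ if $a<p$, and $0$ otherwise. Put
$$\Delta(Q)=n\,\mathrm{kl}_+\big(\hat L(Q)\,\|\,L(Q)\big).$$
Upper bounds on $\Delta(Q)$ give upper confidence bounds on the risk. Two-sided statements follow by also treating the loss $1-\ell$ and halving $\delta$.

The PAC-Bayes-kl bound is due to Langford and Seeger [9] and was sharpened by Maurer [11]. It states that, with probability at least $1-\delta$,
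$$\Delta(Q)\le \mathrm{KL}(Q)+\ln\frac{\xi(n)}\delta\qquad\text{for all }Q,\tag{1}$$
where $\sqrt n\le\xi(n)\le2\sqrt n$. It also holds in two-sided form.

Langford [8, Problem 6.1.2] asked whether the sample-size term can be removed, that is, whether with probability at least $1-\delta$,
$$\Delta(Q)\le \mathrm{KL}(Q)+\ln\frac1\delta\qquad\text{for all }Q.\tag{2}$$
Maurer asked whether the term can be "altogether eliminated or at least reduced". Foong, Bruinsma, Burt and Turner [4] call (2) the *conjectured PAC-Bayes-kl bound*. They show that the generic PAC-Bayes theorem can give nothing better, and they leave its validity open. So do Hellström and Guedj [6].

To my knowledge, the best previous results are the following.

* **Overhead depending only on $n$.** The best is Maurer's $\frac12\ln n+O(1)$. It is optimal for his method, because $\xi(n)$ is the exact exponential moment used in the proof.
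* **Fixed temperature.** Catoni's bound [2] has no overhead, but its temperature must be chosen before seeing the data. Statement (2) is Catoni's bound at all temperatures simultaneously [4].
* **Union bounds.** An overhead of $\ln\ln n$, or none, was available at the price of multiplying $\mathrm{KL}(Q)$ by a constant larger than 1; see the discussion in [11]. With coefficient 1, Hellström and Guedj [6] obtain the overhead $2\ln(1+\min\{\mathrm{KL}(Q),n\hat L(Q)\})+O(1)$.
* **Betting.** Jang, Jun, Kuzborskij and Orabona [7] strengthen the left side of (1), with an overhead still of order $\ln n$.

## 2. New results

The first theorem answers Langford's question.

**Theorem 1 (the conjectured bound is false).** Fix any $\delta\in(0,1)$. For all sufficiently large $n$ there is a binary classification problem, with finite domain and finite hypothesis class, and a prior for which (2) fails with probability at least
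$$\min\{1,\,1.1\,\delta\}-o(1)\qquad(n\to\infty).$$

The second theorem reduces the overhead in (1) exponentially.

**Theorem 2 (an iterated logarithm suffices).** For every $D,\ell,P$, every $n\ge1$ and every $\delta\in(0,1)$, each of the following holds with probability at least $1-\delta$.

(a) For all $Q$,
$$\Delta(Q)\le \mathrm{KL}(Q)+\ln\frac{11+1.5\ln n}{\delta}.$$

(b) For all $Q$, with $c(Q)=\mathrm{KL}(Q)+\ln(1/\delta)$,
$$\Delta(Q)\le c(Q)+2\ln\ln\big(e+c(Q)\big)+5.$$

For example, at $n=10^6$ the two-sided version of (a) replaces $\xi(n)\ge1000$ by $64$. The overhead in (b) does not involve $n$.

The third theorem concerns the fast-rate relaxation of (1).

**Theorem 3 (constant overhead for the fast-rate bound).** In the same setting, with probability at least $1-\delta$, simultaneously for all $Q$ and all $t\in(0,1)$,
$$L(Q)\le \frac1t\ln\Big(\frac1{1-t}\Big)\hat L(Q)+\frac{\mathrm{KL}(Q)+\ln(2/\delta)}{tn}.$$

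Rodríguez-Gálvez, Thobaben and Skoglund [12] proved this with $\xi(n)$ in place of $2$, and showed that it strengthens the PAC-Bayes-$\lambda$ bound of Thiemann et al. [15].

### The idea

Grünwald and Langford [5] read each classifier as a likelihood with a free noise parameter. They then generate data using a coin, shared by all classifiers, that makes each example easy or hard. Each of their bad classifiers is unlikely to fit the sample, but there are enough of them to compensate.

Our proofs resemble this construction in two ways. For the upper bounds, consider the 0–1 loss and associate the following distribution with a classifier $h$:

* with probability $t$ the example is *easy*, drawn from $D$ conditioned on $h$ being correct;
* otherwise it is *hard*, an ordinary draw from $D$.

These distributions are exactly the exponential tilts behind the Chernoff bound. Neither the coin nor the hard examples depend on $h$. So lowering $t$ is one Markov operation on the sample, the same for every classifier. This lets us replace the union bound over temperatures by a maximal inequality for a reversible Markov chain.

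For the lower bound, we use a large family of equally bad classifiers with a shared hard-example coin. We correlate their accidental fits so that different samples are overfitted at different temperatures.

### Standard tools

We use two standard inequalities repeatedly.

* **Donsker–Varadhan.** For bounded $\varphi$, we have $\mathbb E_Q\varphi-\mathrm{KL}(Q)\le\ln\mathbb E_Pe^{\varphi}$, with equality when $dQ\propto e^\varphi dP$.
* **Ville.** A nonnegative supermartingale with initial mean at most 1 ever exceeds $\lambda$ with probability at most $1/\lambda$.

## 3. A maximal inequality for reversible chains

For $\rho\in(0,1)$ define
$$K_\rho=1+\frac1\pi\ln\frac{1+\rho}{1-\rho}.$$

**Lemma 4.** Let $T$ be a Markov kernel that is reversible with respect to a probability measure $\mu$. Suppose that its spectrum on the mean-zero subspace of $L^2(\mu)$ lies in $[0,\rho]$. Let $F_j\ge0$ be functions indexed by an interval of integers, with
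$$\mathbb E_\mu F_j\le1,\qquad TF_j\le F_{j+1}.$$
Then, for every $\lambda>1$,
$$\mu\Big(\sup_jF_j>\lambda\Big)\le\frac{K_\rho}{\lambda-1}.$$

The proof uses the second-moment method for hitting probabilities, as in [1]. The logarithmic dependence was suggested by Spector and Stockdale's $O(\log d)$ weak-type bound for the heat maximal operator on $\mathbb R^d$ [14], which they prove by partial balayage.

*Proof.* By monotone convergence, we may assume that the indices are $0,\dots,m$. Partition $\{\max_jF_j>\lambda\}$ into disjoint sets $E_j\subseteq\{F_j>\lambda\}$. Let $\alpha=\sum_j\mu(E_j)$, and assume $\alpha>0$.

Run a stationary chain with kernel $T$ in the order $X_m,X_{m-1},\dots,X_0$. In this order $F_j(X_j)$ is a nonnegative supermartingale. Put $V=\sum_j1_{E_j}(X_j)$. Stationarity and Ville's inequality give
$$\mathbb EV=\alpha,\qquad \Pr(V>0)\le1/\lambda.\tag{3}$$

We next bound the variance of $V$. With $g_j=1_{E_j}-\mu(E_j)$,
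$$\operatorname{Var}V=\sum_{j,k}\langle g_j,T^{|j-k|}g_k\rangle.$$
For $x\in[0,\rho]$, the Poisson kernel $p_x(\theta)=(1-x^2)/(1-2x\cos\theta+x^2)$ satisfies
$$x^{|j|}=\frac1{2\pi}\int_{-\pi}^{\pi}e^{\mathrm ij\theta}p_x(\theta)\,d\theta.$$
Let $G_\theta=\sum_je^{\mathrm ij\theta}g_j$. The spectral theorem on the mean-zero subspace gives
$$\operatorname{Var}V=\frac1{2\pi}\int_{-\pi}^{\pi}\langle G_\theta,p_T(\theta)G_\theta\rangle\,d\theta\le\frac1{2\pi}\int_{-\pi}^{\pi}\|G_\theta\|_2^2\max_{0\le x\le\rho}p_x(\theta)\,d\theta.$$
The function $G_\theta$ is the centered version of $\sum_je^{\mathrm ij\theta}1_{E_j}$. Since the $E_j$ are disjoint, $\|G_\theta\|_2^2\le\alpha$ for every $\theta$.

Substitute $v=\tan(\theta/2)$ and $w=(1-x)/(1+x)$. Then
$$p_x(\theta)\,d\theta=\frac{2w\,dv}{w^2+v^2},\qquad w\in[w_0,1],\qquad w_0=\frac{1-\rho}{1+\rho}.$$
For $v\ge0$, the maximizing $w$ is the point of $[w_0,1]$ nearest to $v$. Therefore
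$$\frac1{2\pi}\int_{-\pi}^\pi\max_xp_x(\theta)\,d\theta=\frac1\pi\left(\int_0^{w_0}\frac{2w_0\,dv}{w_0^2+v^2}+\int_{w_0}^1\frac{dv}v+\int_1^\infty\frac{2\,dv}{1+v^2}\right)=K_\rho.$$
Thus $\operatorname{Var}V\le K_\rho\alpha$. By Cauchy–Schwarz,
$$\Pr(V>0)\ge\frac{(\mathbb EV)^2}{\mathbb EV^2}\ge\frac\alpha{\alpha+K_\rho}.$$
Together with (3), this gives $(\lambda-1)\alpha\le K_\rho$. ∎

## 4. Proof of Theorem 2

### 4.1 The easy/hard likelihood ratios

Let $r_h=1-L(h)$. Define $f_h=(1-\ell(h,\cdot))/r_h$ if $r_h>0$, and $f_h\equiv1$ if $r_h=0$. Then $f_h\ge0$ and $\mathbb E_Df_h=1$. By Fubini's theorem, almost every sample satisfies
$$r_hf_h(z_i)=1-\ell(h,z_i)\quad\text{for all $i$ and $P$-almost all }h.\tag{4}$$
For $t\in[0,1]$ let
$$W_h(t)=\prod_{i=1}^n\big(1-t+tf_h(z_i)\big).$$
This is the likelihood ratio of the easy/hard model with respect to $D^n$. It is also a betting wealth of the kind used in [7].

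Let $T_\rho$ be the kernel that independently keeps each example with probability $\rho$ and otherwise redraws it from $D$. It is reversible for $D^n$. As a tensor power of $\rho\,\mathrm{Id}+(1-\rho)\mathbb E_D$, its spectrum on mean-zero functions lies in $\{\rho,\rho^2,\dots,\rho^n\}$. Computing one factor at a time gives
$$T_\rho W_h(t)=W_h(\rho t).\tag{5}$$

### 4.2 Reduction to two one-parameter families

Hypotheses with different risks call for different values of $t$. The next lemma shows that two ways of assigning these values suffice.

**Lemma 5.** Fix a sample satisfying (4) and $\beta\in(0,1]$. Put
$$Z_\beta=\sup_{0<t\le1}\mathbb E_P\big[W_h(t)^\beta\big],\qquad Z'_\beta=\sup_{b>0}\mathbb E_P\big[W_h(br_h)^\beta\,;\ br_h\le1\big],$$
where the semicolon restricts the expectation to the indicated event. Then, for every $Q$,
$$\exp\big(\beta\Delta(Q)-\mathrm{KL}(Q)\big)\le\max\{1,\,Z_\beta+Z'_\beta\}.$$

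*Proof.* Let $\nu=\beta n$. For $y>0$ and $s\ge0$ define
$$u_h(y,s)=e^{\nu(1-y-s)}\prod_{i=1}^n\big(y+sf_h(z_i)\big)^\beta.$$

**Step 1: linearization.** Write $a=\hat L(Q)$ and $p=L(Q)$. If $a\ge p$ there is nothing to prove. If $a<p$, then
$$\mathrm{kl}(a\|p)\le\sup_{y,b>0}\big\{(1-a)\ln(y+b)+a\ln y+1-y-b(1-p)\big\}.\tag{6}$$
To see this when $0<a<p<1$, take $y=a/p$ and $y+b=(1-a)/(1-p)$. When $a=0$ and $p<1$, take $b=1/(1-p)$ and let $y\to0$. When $p=1$, let $b\to\infty$.

Concavity gives $\ln(y+b(1-\ell))\ge(1-\ell)\ln(y+b)+\ell\ln y$. By (4), $\nu$ times the expression in braces in (6) is therefore at most $\mathbb E_Q\ln u_h(y,br_h)$. By Donsker–Varadhan, it suffices to prove
$$\mathbb E_Pu_h(y,br_h)\le Z_\beta+Z'_\beta\qquad\text{for all }y,b>0.\tag{7}$$

**Step 2: a pointwise inequality.** For $x>0$ let $I(x)=\int_0^\infty(we^{1-w})^x\,dw$. This is finite, and it is decreasing in $x$ because $we^{1-w}\le1$. For $y>0$ and $0<\kappa\le\nu$,
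$$\int_0^\infty(v/y)^\kappa e^{-\nu(v-y)}\,dv\ \ge\ \frac\kappa\nu I(\kappa)\ \ge\ \frac\kappa\nu I(\nu).\tag{8}$$
Indeed, the integrand is minimized over $y$ at $y=\kappa/\nu$, and we then substitute $v=\kappa w/\nu$.

We claim that
$$I(\nu)\,u_h(y,s)\le\int_0^\infty u_h(v,s)\,dv+\int_0^\infty u_h(y,v)\,dv.\tag{9}$$
Let $\theta_i=y/(y+sf_h(z_i))$ and $\kappa=\beta\sum_i\theta_i\in(0,\nu]$. The weighted AM–GM inequality gives
$$v+sf_h(z_i)\ge\big(y+sf_h(z_i)\big)(v/y)^{\theta_i}.$$
Hence $u_h(v,s)\ge u_h(y,s)(v/y)^\kappa e^{-\nu(v-y)}$. By (8), the first integral in (9) is at least $(\kappa/\nu)I(\nu)u_h(y,s)$. This proves (9) if $\kappa=\nu$.

If $\kappa<\nu$, then $s>0$, and AM–GM likewise gives
$$u_h(y,v)\ge u_h(y,s)(v/s)^{\nu-\kappa}e^{-\nu(v-s)}.$$
By (8), the second integral is at least $(1-\kappa/\nu)I(\nu)u_h(y,s)$. Adding the two estimates proves (9).

**Step 3: averaging over the prior.** With $w=y+s$, homogeneity gives
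$$u_h(y,s)=(we^{1-w})^\nu\,W_h(s/w)^\beta.$$
By Tonelli's theorem,
$$\mathbb E_P\int_0^\infty u_h(y,v)\,dv=\int_y^\infty(we^{1-w})^\nu\,\mathbb E_P\big[W_h(1-y/w)^\beta\big]\,dw\le I(\nu)Z_\beta,$$
and
$$\mathbb E_P\int_0^\infty u_h(v,br_h)\,dv=\int_0^\infty(we^{1-w})^\nu\,\mathbb E_P\big[W_h(br_h/w)^\beta;\ br_h\le w\big]\,dw\le I(\nu)Z'_\beta.$$
Averaging (9), with $s=br_h$, over $P$ now proves (7). ∎

### 4.3 Applying the maximal inequality

**Proposition 6.** Fix $\rho,\delta\in(0,1)$. With probability at least $1-\delta$, both of the following hold for all $Q$:
$$\rho\,\Delta(Q)\le\mathrm{KL}(Q)+\ln(2+4K_\rho/\delta),\tag{10}$$
$$\Delta(Q)\le\mathrm{KL}(Q)+\ln(2+4K_\rho/\delta)+n\ln(1/\rho).\tag{11}$$

*Proof.* Define functions of the sample by
$$F_j=\mathbb E_PW_h(\rho^j)\quad(j\ge0),\qquad F'_j=\mathbb E_P\big[W_h(\rho^jr_h);\ \rho^jr_h\le1\big]\quad(j\in\mathbb Z).$$
All have mean at most 1. By (5), $T_\rho F_j=F_{j+1}$. Also $T_\rho F'_j\le F'_{j+1}$, since the set $\{h:\rho^jr_h\le1\}$ grows with $j$.

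Apply Lemma 4 to each family with $\lambda=1+2K_\rho/\delta$. With probability at least $1-\delta$, condition (4) holds and every $F_j$ and $F'_j$ is at most $\lambda$. Fix such a sample.

For $\sigma\in[\rho,1]$ and $x\ge0$, we have $1-\sigma+\sigma x\ge\max\{x^\sigma,\rho x\}$. Taking $x=1-t+tf_h(z_i)$ and multiplying over $i$ yields
$$W_h(\sigma t)\ge W_h(t)^\sigma,\qquad W_h(\sigma t)\ge\rho^nW_h(t).$$
Given $t\in(0,1]$, choose $\sigma\in[\rho,1]$ and $j\ge0$ with $\sigma t=\rho^j$. By Jensen's inequality,
$$\mathbb E_P\big[W_h(t)^\rho\big]\le\big(\mathbb E_P[W_h(t)^\sigma]\big)^{\rho/\sigma}\le F_j^{\rho/\sigma}\le\lambda.$$
Also $\mathbb E_PW_h(t)\le\rho^{-n}F_j\le\rho^{-n}\lambda$. Hence $Z_\rho\le\lambda$ and $Z_1\le\rho^{-n}\lambda$.

The same argument gives $Z'_\rho\le\lambda$ and $Z'_1\le\rho^{-n}\lambda$: choose $\sigma b=\rho^j$ with $j\in\mathbb Z$, and note that $br_h\le1$ implies $\rho^jr_h\le1$.

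Lemma 5 with $\beta=\rho$ gives (10), and with $\beta=1$ it gives (11). ∎

### 4.4 Choosing the parameters

*Proof of Theorem 2(a).* Take $\rho=e^{-1/(10n)}$ in (11). Then
$$\frac{1+\rho}{1-\rho}=\coth\frac1{20n}\le21n,$$
and so
$$e^{1/10}(2+4K_\rho)\le e^{1/10}\Big(6+\frac4\pi\ln(21n)\Big)\le11+1.5\ln n.$$
Since $2+4K_\rho/\delta\le(2+4K_\rho)/\delta$, the claim follows. ∎

*Proof of Theorem 2(b).* For each $j\ge1$, apply (10) with $\rho_j=(1+e^{-2^j})^{-1}$ and $\delta_j=2^{-j}\delta$. Since $(1+\rho_j)/(1-\rho_j)\le3e^{2^j}$,
$$2+4K_{\rho_j}\le6+\frac4\pi(\ln3+2^j)\le5\cdot2^j.$$
By a union bound, with probability at least $1-\delta$, for all $j$ and $Q$,
$$\Delta(Q)\le(1+e^{-2^j})\big(c(Q)+\ln(5\cdot4^j)\big).$$
Given $Q$, put $A=\ln(e+c(Q))>1$ and choose $j\ge1$ with $A\le2^j<2A$. Then
$$\ln(5\cdot4^j)\le\ln20+2\ln A,\qquad e^{-2^j}c(Q)\le1,\qquad e^{-2^j}\ln(5\cdot4^j)\le0.41.$$
Since $\ln20+1.41<5$, the claim follows. ∎

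## 5. Proof of Theorem 1

We build a problem in which an integer statistic $J$ of the sample determines which temperature overfits. One temperature violates (2) when $J=0$, and another does so when $J\ge1$. Random polynomials, as in Shamir's secret sharing [13], allow both values of $t$ to be close to 1. This makes the construction work for every $\delta$.

### 5.1 The construction

Let $\gamma=\max\{0,\ln(1/(1.1\delta))\}$. Fix an integer $k\ge2$ so large that
$$\gamma\big(1-0.003^{1/k}\big)<\ln(1.105/1.1).\tag{12}$$
All limits below are as $n\to\infty$ with $\gamma$ and $k$ fixed. Set
$$B=\left\lceil\Big(\tbinom nk\big/\ln n\Big)^{1/(k-1)}\right\rceil,\qquad \Lambda=\tbinom nkB^{1-k}.$$
Then $\Lambda\sim\ln n$ and $\Lambda n/B\to0$.

Let $q\ge n^3$ be prime, and fix $U\subset\mathbb F_q$ of size $\lfloor q/(4\ln n)\rfloor$. Put $\omega=|U|/(q-|U|)$, so that $\omega\to0$ and $\omega\Lambda\to1/4$. Define $\psi=1$ on $U$ and $\psi=-\omega$ off $U$. Then $\psi$ has mean zero on $\mathbb F_q$.

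**Examples.** An example is $z=(g,j,x,y)$, with independent coordinates:

* the hard-example coin $g$ equals 1 with probability $\gamma/n$, and 0 otherwise;
* the block index $j$ is uniform on $\{1,\dots,B\}$;
* $x$ and $y$ are uniform on $\mathbb F_q$.

**Hypotheses.** A hypothesis is a tuple $h=(h_1,\dots,h_B)$ of polynomials over $\mathbb F_q$ of degree at most $k-1$. Its loss is $0$ if $g=0$ and $y=h_j(x)$, and $1$ otherwise. This is a binary classification problem: let the label always be 0 and let $h$ predict $\ell(h,z)$ on input $z$. Every hypothesis has the same risk $p$, given by
$$1-p=(1-\gamma/n)/q.$$

**Prior.** Draw $\zeta=-1$ with probability $7/8$ and $\zeta=1000$ with probability $1/8$. Given $\zeta$, draw all coefficients of all the polynomials independently. Each coefficient of $x^{k-1}$ takes the value $a$ with probability $(1+\zeta\psi(a))/q$, which is a probability distribution for large $n$. All other coefficients are uniform.

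### 5.2 Typical samples

Let $N$ count the $k$-subsets of sample indices whose examples lie in a common block. Then $\mathbb EN=\Lambda$. Two subsets sharing at most one index give independent events. Hence, once $B\ge n$,
$$\operatorname{Var}N\le\Lambda\sum_{i=2}^k\binom ki(n/B)^{k-i}\le2^k\Lambda.$$
By Chebyshev's inequality, $\omega N\to1/4$ in probability.

The probability that some block contains more than $k$ examples is at most $\binom n{k+1}B^{-k}\le\Lambda n/B\to0$. The probability that two of the $x_i$ coincide is at most $n^2/q\to0$.

Let $\mathcal E$ be the event that all $g_i=0$, the $x_i$ are distinct, and no block contains more than $k$ examples. Then
$$\Pr(\mathcal E)\to e^{-\gamma}=\min\{1,1.1\delta\}.\tag{13}$$

On $\mathcal E$, exactly $N$ blocks contain $k$ examples. Each such block has a unique interpolating polynomial of degree at most $k-1$. Let $J$ count these blocks in which the interpolant's coefficient of $x^{k-1}$ lies in $U$.

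### 5.3 The mixture likelihood

On $\mathcal E$, consider
$$M(t)=\mathbb E_P\prod_{i=1}^n\big(1-t+tq\,1\{y_i=h_{j_i}(x_i)\}\big).$$
Given $\zeta$, the expectation factors over blocks. Because its lower coefficients are uniform, a block's polynomial takes independent uniform values at any $k-1$ distinct points. So a block with fewer than $k$ examples contributes the factor 1.

Now take a block with $k$ examples, and let $a$ be its interpolant's coefficient of $x^{k-1}$. The random polynomial fits any given $i<k$ of these examples with probability $q^{-i}$. It fits all $k$ with probability $q^{-k}(1+\zeta\psi(a))$. Expanding the product shows that the block contributes $1+t^k\zeta\psi(a)$.

Therefore, with $s=t^k$,
$$M(t)=\tfrac78(1-s)^J(1+s\omega)^{N-J}+\tfrac18(1+1000s)^J(1-1000s\omega)^{N-J}.$$
Both terms are nonnegative for large $n$.

Since $\omega N\to1/4$, we have, in probability,
$$(1+0.95\,\omega)^N\to e^{0.2375}>1.268,\qquad(1-3\omega)^N\to e^{-3/4}>0.472.$$
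After removing a set of probability $o(1)$ from $\mathcal E$, we may assume that these two quantities are at least $1.268$ and $0.472$, respectively. Now choose $t$ from the sample.

* If $J=0$, take $s=0.95$. Then $M(t)\ge\frac78\cdot1.268>1.105$.
* If $J\ge1$, take $s=0.003$. Then $M(t)\ge\frac78(0.997)^J+\frac{0.472}8\,4^J$. This expression increases with $J\ge1$ and exceeds $1.105$ at $J=1$.

In both cases,
$$M(t)>1.105,\qquad 0.003^{1/k}\le t<1.\tag{14}$$

### 5.4 The violating posterior

Define $\eta>0$ by $e^{-\eta}=(1-t)/(1-t+tq)$, and let $dQ\propto e^{-\eta n\hat L(h)}dP$. The variational formula for binary relative entropy gives
$$\mathrm{kl}_+(a\|p)\ge-\eta a-\ln(1-p+pe^{-\eta}).$$
Since $L(Q)=p$, the equality case of Donsker–Varadhan yields
$$\Delta(Q)-\mathrm{KL}(Q)\ge\ln\mathbb E_Pe^{-\eta n\hat L(h)}-n\ln(1-p+pe^{-\eta}).$$
On $\mathcal E$ we have
$$(1-t+tq)^n\,\mathbb E_Pe^{-\eta n\hat L(h)}=M(t),\qquad(1-t+tq)(1-p+pe^{-\eta})=1-t\gamma/n.$$
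Using (14) and then (12),
$$\Delta(Q)-\mathrm{KL}(Q)\ge\ln M(t)-n\ln(1-t\gamma/n)>\ln1.105+t\gamma>\ln1.1+\gamma\ge\ln\frac1\delta.$$
So (2) fails on $\mathcal E$, and (13) completes the proof. ∎

## 6. Proof of Theorem 3

For a sample of Poisson size, the relevant likelihood ratios are monotone in the sample. A correlation inequality then replaces Lemma 4 with no loss.

Let $\Pi$ be a Poisson process with intensity $nD$. Call a function of a point configuration *increasing* if adding points cannot decrease it. We use two published facts.

* **Harris–FKG inequality** [10, Theorem 20.4]. Bounded increasing functions of a Poisson process have nonnegative covariance.
* **Poisson median** [3]. If $N$ is Poisson with integer mean $n$, then $\Pr(N\le n)\ge1/2$.

For $t\in(0,1)$ define
$$G_t(\Pi)=\mathbb E_P\Big[e^{ntL(h)}\prod_{z\in\Pi}\big(1-t\ell(h,z)\big)\Big],$$
counting points with multiplicity. This function is decreasing in $\Pi$ and has mean 1.

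For $\sigma\in(0,1)$, let $R_\sigma$ be the kernel that keeps each point independently with probability $\sigma$ and adds an independent Poisson process of intensity $(1-\sigma)nD$. It preserves the law of $\Pi$ and maps increasing functions to increasing functions. Direct computation gives $R_\sigma G_t=G_{\sigma t}$.

For bounded increasing $f$ and $g$,
$$\mathbb E\big[f(\Pi)\,R_\sigma g(\Pi)\big]\le\mathbb E\big[f(\Pi)g(\Pi)\big].\tag{15}$$
Indeed, the left side equals $\mathbb E[f(C+X)g(C+X')]$, where $C,X,X'$ are independent Poisson processes with intensities $\sigma nD$, $(1-\sigma)nD$ and $(1-\sigma)nD$. Condition on $C$ and apply Harris–FKG to $X$.

Fix $0<t_1<\dots<t_m<1$ and $\lambda>1$. The events $A_j=\{G_{t_j}\le\lambda\}$ are increasing. Let $\Pi_1=\Pi$, and obtain $\Pi_{j+1}$ from $\Pi_j$ by the kernel $R_{t_j/t_{j+1}}$. Then $G_{t_j}(\Pi_j)$ is a nonnegative martingale of mean 1. By Ville's inequality,
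$$\Pr(\Pi_j\in A_j\text{ for all }j)\ge1-1/\lambda.$$

Define $v_m=1_{A_m}$ and $v_j=1_{A_j}R_{t_j/t_{j+1}}v_{j+1}$ for $j<m$. These functions are increasing, and the probability just displayed equals $\mathbb Ev_1(\Pi)$. By (15),
$$\mathbb E\big[1_{A_1\cap\dots\cap A_{j-1}}v_j\big]\le\mathbb E\big[1_{A_1\cap\dots\cap A_j}v_{j+1}\big]\qquad(1\le j<m).$$
Chaining these inequalities gives $\Pr(\Pi\in A_1\cap\dots\cap A_m)\ge1-1/\lambda$. Exhausting the rationals in $(0,1)$ and using continuity in $t$, we obtain
$$\Pr\Big(\sup_tG_t(\Pi)>\lambda\Big)\le1/\lambda.$$

Now realize $\Pi$ as the first $N$ terms of an i.i.d. sequence from $D$, where $N$ is an independent Poisson variable of mean $n$. Let $S$ be the first $n$ terms. The event $\{N\le n\}$ is independent of $S$ and has probability at least $1/2$. On this event, $G_t(\Pi)\ge G_t(S)$ for all $t$. Hence
$$\Pr\Big(\sup_tG_t(S)>\lambda\Big)\le2/\lambda.$$

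Take $\lambda=2/\delta$. Since $\ln(1-t\ell)\ge\ell\ln(1-t)$, Donsker–Varadhan shows that, with probability at least $1-\delta$, for all $Q$ and $t$,
$$n\big[tL(Q)+\hat L(Q)\ln(1-t)\big]-\mathrm{KL}(Q)\le\ln G_t(S)\le\ln(2/\delta).$$
Rearranging proves the theorem. ∎

## 7. What remains open

Let $C_n$ be the infimum of the constants that can replace $\xi(n)$ in (1) for all learning problems and all $\delta$. Langford's conjectured bound asserts $C_n\le1$, and the best previous estimate was $C_n=O(\sqrt n)$. Theorems 1 and 2 give
$$1.1-o(1)\le C_n\le11+1.5\ln n.$$
This refutes the conjecture as stated. I have not determined whether $C_n$ is bounded. Theorem 3 shows that the corresponding constant for the fast-rate relaxation is at most 2.
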